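\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\conv}{conv}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title{Weak $\frac1r$-nets that move with the points: an exponent linear in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
(i) We show that every finite set of points moving in $\R^d$ along polynomials of degree at most $\beta$ has a kinetic weak $\frac1r$-net of size $O(r^{d+1+\gamma})$, for any $\gamma>0$, in which every point is a fixed convex combination of the input points. In particular, the net moves polynomially and with the same degree. The construction of Rok and Smorodinsky has size $O(r^{d(d+1)/2}\log^d r)$, and only one coordinate of its points is guaranteed to be a polynomial.
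(ii) We prove that for such nets the exponent has to be linear in $d$: if $d\ge 11$ and $\beta\geq (d+1)/3$, then $\Omega(r^{(d-4)/24})$ points may be necessary.
\end{abstract}

\section{Introduction and Preliminaries}\label{intro}

Our subject is weak $\frac1r$-nets for convex sets when the underlying points move. Rok and Smorodinsky \cite{RS} proved that such nets exist. Their work leaves open how small the nets can be and how simply they can move. We show that the simplest possible rule of motion suffices: each point of the net is a weighted average of the input points, with weights that never change. We then determine, up to a constant factor, the exponent in the size of such nets.

We first fix some notation. We write $[n]=\{1,\ldots,n\}$, and $Z(g)$ for the real zero set of a polynomial $g$. A \emph{moving point of degree $\beta$} is a map $p:\R_+\to\R^d$ whose coordinates are polynomials of degree at most $\beta$, where $\beta\ge1$. These maps form a vector space $\M$ of dimension $\Delta=d(\beta+1)$. For each time $t$, the evaluation $p\mapsto p(t)$ is a linear map of $\M$ onto $\R^d$. We work with families $P=(p_i)_{i\in[n]}$ in $\M$, allowing repetitions, and for $A\subset[n]$ we put $A(t)=\{p_i(t):i\in A\}$. The parameters $d$ and $\beta$ are fixed, and implied constants may depend on them.

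\subsection{Static and kinetic weak $\frac1r$-nets}

A \emph{weak $\frac1r$-net} for $n$ points in $\R^d$ is a set that meets every convex set containing more than $n/r$ of them. Let $f(r,d)$ be the least size that can always be achieved. Alon et al.\ \cite{ABFK} showed that $f(r,d)$ is finite. Chazelle et al.\ \cite{CEGGSW}, and later Matou\v{s}ek and Wagner \cite{MW}, bounded it by $r^d$ times a power of $\log r$. Rubin \cite{Ru1,Ru2} lowered the exponent to $\frac32+\gamma$ in the plane, and to a number between $d-1$ and $d$ for $d\ge3$. From below, Bukh, Matou\v{s}ek and Nivasch \cite{BMN} proved $f(r,d)=\Omega(r\log^{d-1}r)$. Recently Bhore, Browne and Zheng \cite{BBZ} obtained a polynomial lower bound, with exponent $\sqrt{d/2}+O(1)$.

Following the work of De Carufel et al.\ \cite{DC} on strong nets for moving points, Rok and Smorodinsky introduced the kinetic version.

\begin{definition}[\bf Kinetic Weak $\frac1r$-net]
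A set $N$ of moving points is a kinetic weak $\frac1r$-net for $P=(p_i)_{i\in[n]}$ if for every $t\ge0$ and every $A\subset[n]$ with $|A|>n/r$, some $x\in N$ satisfies $x(t)\in\conv A(t)$.
\end{definition}

Under a general position assumption, they constructed a kinetic net of size $O(r^{d(d+1)/2}\log^d r)$. The coordinates of its points are rational functions of bounded degree, and the first coordinate is a polynomial.

\subsection{Nets that move with the points}

\begin{definition}[\bf Barycentric Net]
A moving point $x$ is \emph{barycentric} for $P$ if $x=\sum_i\lambda_ip_i$, where the $\lambda_i\ge0$ sum to $1$ and do not depend on time. A \emph{barycentric $\frac1r$-net} is a kinetic weak $\frac1r$-net all of whose points are barycentric. We denote by $b(r,d,\beta)$ the least $m$ such that every finite family in $\M$ has a barycentric $\frac1r$-net with at most $m$ points.
\end{definition}

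A barycentric point is again a moving point of degree $\beta$. By Carath\'eodory's theorem in $\M$, it can be written using at most $\Delta+1$ of the input points.

Barycentric nets exist for a simple reason. Take a static weak net for $P$ in the space $\M$, and discard its points outside $\conv P$. Since evaluation is linear, what remains is a barycentric net. Hence
\[
f(r,d)\le b(r,d,\beta)\le f\bigl(r,d(\beta+1)\bigr).
\]
The exponent obtained in this way grows with $\beta$. Our first theorem removes this dependence.

\begin{theorem}[\bf Barycentric Weak $\frac1r$-net Theorem]\label{upper}
For all $d,\beta\ge1$ and $\gamma>0$ we have $b(r,d,\beta)=O_\gamma(r^{d+1+\gamma})$. In particular, every finite family of moving points of degree $\beta$ in $\R^d$ has a kinetic weak $\frac1r$-net of this size consisting of moving points of degree $\beta$.
\end{theorem}

No general position assumption is needed. For $d\ge3$ the size is smaller than in \cite{RS}. For $d=2$ it is larger by at most a factor $r^\gamma$, and the gain is the polynomial motion.

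\subsection{A lower bound with linear exponent}

Our second theorem shows that the exponent in Theorem~\ref{upper} has the right order of magnitude.

\begin{theorem}[\bf Linear Lower Bound]\label{lower}
Let $k\ge4$ be even, and let $d\ge 3k-1$ and $\beta\ge k$. Then for all $r\ge 8k$,
\[
b(r,d,\beta)\ge\frac1{4k}\Bigl(\frac r{8k}\Bigr)^{k/8}.
\]
In particular, if $d\ge11$ and $\beta\ge(d+1)/3$, then $b(r,d,\beta)=\Omega(r^{(d-4)/24})$.
\end{theorem}

The second statement follows by taking $k=2\lfloor (d+1)/6\rfloor$. Together, the two theorems say that the exponent of $b(r,d,\beta)$ is $\Theta(d)$, uniformly in $\beta\ge(d+1)/3$. For static nets, the exponent in the lower bound of \cite{BBZ} is only of order $\sqrt d$.

These results do not settle the central question of the area, which is the growth of $f(r,d)$, and they improve neither bound on it. Theorem~\ref{lower} uses in an essential way that the weights are fixed, so it does not apply to arbitrary kinetic nets. The gap between the constants $\frac1{24}$ and $1$ also remains open.

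\section{Barycentric Nets in a Kinetic Setting}\label{sec:upper}

We start by stating three known results.

\begin{theorem}[\bf Centerpoint Theorem, see \cite{Mat}]\label{center}
For every nonempty finite set $S\subset\R^\Delta$ there is a point $x\in\conv S$ such that every closed halfspace containing $x$ contains at least $|S|/(\Delta+1)$ points of $S$.
\end{theorem}

\begin{theorem}[\bf Warren \cite{Wa}]\label{warren}
If $g$ is a nonzero polynomial on $\R^j$ of degree at most $D$, where $D\ge1$, then $\R^j\setminus Z(g)$ has at most $6(2D)^j$ connected components.
\end{theorem}

The \emph{trajectory} of $p\in\M$ is the curve $\{(t,p(t)):t\in\R\}\subset\R^{d+1}$. It is a one-dimensional variety defined by $d$ equations of degree at most $\beta$. Guth's partitioning theorem for varieties therefore specializes as follows.

\begin{theorem}[\bf Guth {\cite[Theorem 0.3]{Gu}}]\label{guth}
There is a constant $C_0=C_0(d,\beta)$ with the following property. For any $n$ trajectories and any $D\ge1$, there is a nonzero polynomial $F$ on $\R^{d+1}$ of degree at most $D$ such that each connected component of $\R^{d+1}\setminus Z(F)$ meets at most $C_0n/D^d$ of the trajectories.
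\end{theorem}

We also use three technical lemmas, whose proofs are given at the end of the section. Call a family $P$ \emph{generic} if the $n\Delta$ coefficients of its points are algebraically independent over $\mathbb Q$. Generic families are dense in $\M^n$.

\begin{lemma}\label{limit}
Let $P^{(1)},P^{(2)},\ldots$ be families converging to $P$ in $\M^n$. Suppose that each $P^{(j)}$ has a set of at most $m$ barycentric points that satisfies the condition of a kinetic weak $\frac1r$-net for all but finitely many $t$. Then $P$ has a barycentric $\frac1r$-net with at most $m$ points.
\end{lemma}

\begin{lemma}\label{generic}
Let $P$ be generic, let $t\in\R$, and let $g$ be a nonzero polynomial on $\R^d$ of degree at most $D$. Then $g(p_i(t))=0$ for at most $\binom{D+d}{d}+1$ indices $i$.
\end{lemma}

For a polynomial $F$ on $\R\times\R^d$ we write $F_t=F(t,\cdot)$. For $W\subset\R\times\R^d$ we write $W_t=\{y:(t,y)\in W\}$.

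\begin{lemma}\label{slices}
There is a constant $E=E(d,D)$ such that for every nonzero polynomial $F$ on $\R\times\R^d$ of degree at most $D$, some set $T\subset\R$ with $|T|\le E$ has the following property. Let $J$ be an open interval disjoint from $T$, and let $t\in J$. Then $F_t\not\equiv0$, and $W\mapsto W_t$ is a bijection from the connected components of $(J\times\R^d)\setminus Z(F)$ to those of $\R^d\setminus Z(F_t)$.
\end{lemma}

Here is an outline of the proof of Theorem~\ref{upper}. We use the dichotomy of Matou\v{s}ek and Wagner \cite{MW}. After the points are partitioned, a heavy convex set either is concentrated in few parts, where we can recurse, or meets so many parts that it contains a centerpoint of their representatives. We partition space-time rather than space, and we take the centerpoints in $\M$ rather than in $\R^d$, which makes them valid at all times. A representative is useful only as long as it stays in its part. We therefore cut the time axis into epochs during which few points change parts. The parts that are too small to have a lasting representative are handled by a second, cheaper recursion.

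Write $b(r)=b(r,d,\beta)$, and note that $b(r)=0$ for $0<r\le1$.

\begin{lemma}\label{recurrence}
There is a constant $c_1=c_1(d,\beta)$ such that the following holds. For every integer $D\ge1$ there is $c_2=c_2(d,\beta,D)$ such that, with $M=6(2D)^d$, for all $0<\eta<1$ and $r>1$,
\[
b(r)\le 6(2D)^{d+1}\,b\Bigl(\frac{c_1r}{D}\Bigr)+\frac{c_2M}{\eta}\,b(3M\eta r)+\frac{c_22^M}{\eta}.
\]
\end{lemma}

\begin{proof}
Let $P$ be a family of $n$ moving points. If every point is repeated the same number of times, then a barycentric $\frac1r$-net for the new family is also one for $P$. So we may assume that
\begin{equation}\label{large}
\frac n{3r}\ge\binom{D+d}d+1 .
\end{equation}
By Lemma~\ref{limit} we may also assume that $P$ is generic, and we may ignore finitely many times.

\medskip\noindent{\bf Cells, epochs and tubes.}
Apply Theorem~\ref{guth} to the trajectories of $P$, and call the components of $\R^{d+1}\setminus Z(F)$ \emph{cells}. There are at most $6(2D)^{d+1}$ cells. For $U\subset\R^{d+1}$, let $P_U$ be the subfamily of the points whose trajectories meet $U$. Thus $|P_O|\le C_0n/D^d$ for every cell $O$.

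An \emph{event} is a pair $(i,t)$ such that $F(t,p_i(t))=0$ and the trajectory of $p_i$ is not contained in $Z(F)$. There are at most $D\beta n$ events. List them in order of time, breaking ties arbitrarily, and mark the time of every $(\lfloor\eta n\rfloor+1)$-th event. This marks at most $D\beta/\eta$ times. The marked times and the set $T$ of Lemma~\ref{slices} cut $\R$ into open intervals, which we call \emph{epochs}. There are at most $c_2/\eta$ epochs, where $c_2=E+1+D\beta$, and at most $\eta n$ events occur during each of them.

The \emph{tubes} of an epoch $J$ are the components of $(J\times\R^d)\setminus Z(F)$. Each tube lies in a cell. By Lemma~\ref{slices} and Theorem~\ref{warren}, an epoch has at most $M$ tubes. A tube $W$ is \emph{small} if $|P_W|\le\eta n$, and \emph{big} otherwise.

If $W$ is big, then some member of $P_W$ has no event during $J$. Its trajectory meets $W$, so it is not contained in $Z(F)$. It therefore avoids $Z(F)$ throughout $J$, and stays in $W$ for the whole epoch. Choose one such point as the \emph{representative} of $W$. Different tubes of the same epoch have different representatives.

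\medskip\noindent{\bf The net.}
Put $L=6(\Delta+1)(2D)^{d-1}$ and $c_1=3LC_0/D^{d-1}$. Note that $c_1$ does not depend on $D$. The set $N$ consists of
\begin{itemize}
\item[i)] a barycentric $\frac1{r_1}$-net for $P_O$, with $r_1=c_1r/D$, for every cell $O$;
\item[ii)] a barycentric $\frac1{r_2}$-net for $P_W$, with $r_2=3M\eta r$, for every small tube $W$;
\item[iii)] a centerpoint in $\M$ of $S$, for every epoch and every nonempty set $S$ of representatives of its big tubes.
\end{itemize}
All these points are barycentric for $P$. Choosing the nets in i) and ii) as small as possible, we see that $|N|$ satisfies the stated bound.

\medskip\noindent{\bf Correctness.}
Let $t\ge0$ belong to an epoch $J$, and let $A\subset[n]$ with $|A|>n/r$. We say that an index $i\in A$ \emph{lies in} a tube $W$ of $J$ if $p_i(t)\in W_t$. By Lemma~\ref{generic} and \eqref{large}, all but at most $n/3r$ indices of $A$ lie in some tube. Hence more than $n/3r$ of them lie in small tubes, or more than $n/3r$ of them lie in big tubes.

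Suppose first that more than $n/3r$ indices lie in small tubes. Then the number of indices lying in some small tube $W$ exceeds
\[
\frac n{3Mr}\ge\frac{|P_W|}{3M\eta r}=\frac{|P_W|}{r_2}.
\]
At time $t$, a point of the net chosen for $P_W$ is in the convex hull of the corresponding points, and so in $\conv A(t)$.

Suppose next that more than $n/3r$ indices lie in big tubes, and that at most $L$ big tubes contain indices of $A$. Then the number of indices lying in one of these tubes exceeds $n/(3Lr)$. If $O$ is the cell containing that tube, then
\[
\frac n{3Lr}\ge\frac{|P_O|D^d}{3LC_0r}=\frac{|P_O|}{r_1},
\]
and the net chosen for $P_O$ provides the required point.

In the remaining case, more than $L$ big tubes contain indices of $A$. Let $S$ be the set of their representatives, and let $x\in N$ be the centerpoint of $S$. We claim that $x(t)\in\conv A(t)$. If not, there is an affine function $\ell$ on $\R^d$ that is positive at $x(t)$ and negative on $A(t)$. The set $\{p\in\M:\ell(p(t))\ge0\}$ is a closed halfspace of $\M$ containing $x$. By Theorem~\ref{center}, it contains more than $L/(\Delta+1)=6(2D)^{d-1}$ members of $S$.

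Let $W$ be the tube of one of these members. The set $W_t$ is connected. It contains a point where $\ell\ge0$, namely the position of the representative, and a point of $A(t)$, where $\ell<0$. So $W_t$ meets the hyperplane $h=\{\ell=0\}$. Since $W_t$ is a component of $\R^d\setminus Z(F_t)$, it contains a component of $h\setminus Z(F_t)$. The sets $W_t$ are pairwise disjoint, so $h\setminus Z(F_t)$ has more than $6(2D)^{d-1}$ components. This contradicts Theorem~\ref{warren} applied to the restriction of $F_t$ to $h$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}:]
Let $s=d+1+\gamma$. Since $s>d+1$, we can choose $D\ge2c_1$ so that
\[
6(2D)^{d+1}(c_1/D)^s\le\tfrac13 .
\]
Since $s>1$, we can then choose $\eta$ so that $3M\eta\le\frac12$ and
\[
\frac{c_2M}\eta(3M\eta)^s\le\tfrac13 .
\]
Put $K=3c_22^M/\eta$. We prove by induction on $j$ that $b(r)\le Kr^s$ for all $0<r\le2^j$. This is clear for $j=0$. For $1<r\le2^j$, both arguments on the right-hand side of Lemma~\ref{recurrence} are at most $r/2$. Therefore
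\[
b(r)\le\tfrac13Kr^s+\tfrac13Kr^s+\tfrac13K\le Kr^s. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{limit}:]
Fix weights $\lambda$ and a nonempty $A\subset[n]$. The condition
\begin{equation}\label{closed}
\sum_i\lambda_ip_i(t)\in\conv\{p_i(t):i\in A\}
\end{equation}
is closed in $(\lambda,P,t)$, because the weights that express the left-hand side as a point of the convex hull range over a compact set. Consequently, for a fixed family and a fixed finite set of barycentric points, the times at which the net condition holds form a closed set. So each of the given sets is a net at all times.

We may assume that $m\ge1$ and, by repeating points, that each of these nets is given by exactly $m$ weight vectors. Pass to a subsequence along which all $m$ vectors converge, and use the limits as weights for $P$. Given $t$ and $A$ with $|A|>n/r$, one of the $m$ vectors satisfies \eqref{closed} for infinitely many $P^{(j)}$. Its limit then satisfies \eqref{closed} for $P$.
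\end{proof}

\begin{proof}[Proof of Lemma~\ref{generic}:]
Let $\mathbb K$ be the field generated over $\mathbb Q$ by $t$ and the coefficients of $g$. Its transcendence degree $e$ is at most $\binom{D+d}d+1$. Since evaluation at $t$ is surjective, $p\mapsto g(p(t))$ is a nonzero polynomial over $\mathbb K$ in the $\Delta$ coefficients of $p$. Suppose that it vanishes at $m$ of the points $p_i$. Adjoining the coefficients of one such point raises the transcendence degree by at most $\Delta-1$. The $m\Delta$ adjoined numbers are algebraically independent over $\mathbb Q$, so $m\Delta\le e+m(\Delta-1)$. Hence $m\le e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{slices}:]
We use Hardt's theorem \cite{Ha}. It states that for a continuous semialgebraic map $\pi:X\to Y$, there is a finite partition of $Y$ into semialgebraic sets $Y_i$ such that each $\pi^{-1}(Y_i)$ is homeomorphic to the product of $Y_i$ with a fiber, by a homeomorphism that commutes with the projections to $Y_i$.

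Let $Y$ be the space of pairs $(F,t)$ with $\deg F\le D$, and let $X=\{(F,t,y):F(t,y)\ne0\}$. The partition obtained depends only on $d$ and $D$. Hence every line $\{F\}\times\R$ meets each $Y_i$ in a union of points and intervals whose number is bounded in terms of $d$ and $D$. Let $T$ consist of these points, the endpoints of these intervals, and the at most $D$ times with $F_t\equiv0$.

If $J$ avoids $T$, then $\{F\}\times J$ lies in a single $Y_i$. So $(J\times\R^d)\setminus Z(F)$ is homeomorphic to the product of $J$ with a fiber, by a map that preserves time. As $J$ is connected, the lemma follows.
\end{proof}

\section{A Lower Bound for Barycentric Nets}\label{sec:lower}

The construction starts from many integer points and many hyperplanes whose incidence graph has no large complete bipartite subgraph. Obtaining these from subspace evasive sets is a standard idea, see \cite{BK,ST}, and so is the random choice of an evasive set, see \cite{DL}.

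Bhore, Browne and Zheng \cite{BBZ} apply a quadratic lift to points of a grid. The lift ensures that if a convex combination lies in the hull of the points of a hyperplane, then it uses only points of that hyperplane. It needs quadratically many coordinates, which is why their exponent is of order $\sqrt d$. We store the quadratic monomials in the coefficients of the motion, so that linearly many coordinates suffice. A moment curve then takes care of the combinations that use few points.

Throughout this section $k\ge4$ is even, $q$ is a prime, and $n=\lfloor q^{k/4}\rfloor$.

\begin{lemma}\label{evasive}
There are vectors $v_1,\ldots,v_n\in\{0,\ldots,q-1\}^k$ with the following property. For every $S\subset[n]$ with $|S|\ge k$, there are fewer than $k$ indices $j$ for which $\langle v_j,v_i\rangle$ takes the same value for all $i\in S$.
\end{lemma}

\begin{proof}
Choose the vectors independently and uniformly, and view them in $\mathbb F_q^k$. If $k$ given vectors have rank at most $k/2$, then half of them lie in the span of the other half. This has probability at most
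\[
\binom k{k/2}\bigl(q^{-k/2}\bigr)^{k/2}\le2^kq^{-k^2/4}.
\]
There are at most $q^{k^2/4}/k!$ sets of $k$ indices, and $2^k<k!$. So we can choose the vectors in such a way that any $k$ of them have rank greater than $k/2$ over $\mathbb F_q$, and therefore also over $\R$.

Suppose that the lemma fails for $S$. The differences $v_i-v_{i'}$ with $i,i'\in S$ span a subspace of dimension at least $k/2$. They are orthogonal to $k$ of the vectors $v_j$, which span a subspace of dimension greater than $k/2$. This is impossible in $\R^k$.
\end{proof}

Put $u_i=(1,v_i)\in\R^{k+1}$, with coordinates $u_{i,0},\ldots,u_{i,k}$, and let $g_i(t)=\sum_{l=0}^ku_{i,l}t^l$. Our family $P$ consists of the moving points
\[
p_i(t)=\bigl(g_i(t)\,u_i\,;\ i,\,i^2,\ldots,i^{2k-2}\bigr)\in\R^{k+1}\times\R^{2k-2},\qquad i\in[n].
\]
They move in $\R^{3k-1}$ with degree $k$. For $a\in\R^{k+1}$, let $\varphi_a$ be the linear function on $\R^{3k-1}$ that takes the inner product of $a$ with the first $k+1$ coordinates. The \emph{support} of a convex combination $\sum_i\lambda_ip_i$ is the set $\{i:\lambda_i>0\}$.

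\begin{lemma}\label{support}
Let $x=\sum_i\lambda_ip_i$ be a convex combination with support $S$.
\begin{itemize}
\item[i)] If $\langle a,u_i\rangle\ne0$ for some $i\in S$, then $\varphi_a(x(t))$ is a nonzero polynomial in $t$.
\item[ii)] If $|S|<k$ and $A\subset[n]\setminus S$, then $x(t)\notin\conv A(t)$ for every $t$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\varphi_a(x(t))=\sum_i\lambda_i\langle a,u_i\rangle g_i(t)$. The vector of coefficients of this polynomial is $\sum_i\lambda_i\langle a,u_i\rangle u_i$. Its inner product with $a$ is $\sum_i\lambda_i\langle a,u_i\rangle^2$, which is positive. This proves i).

For ii), consider $w(z)=\prod_{i\in S}(z-i)^2$, a polynomial of degree at most $2k-2$. Its coefficients define an affine function $\psi$ of the last $2k-2$ coordinates with $\psi(p_i(t))=w(i)$ for all $i$ and $t$. This function vanishes at $x(t)$ and is positive on $A(t)$.
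\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}:]
We may assume that $d=3k-1$, since we can append zero coordinates. By Bertrand's postulate there is a prime $q$ with
\[
\sqrt{r/8k}\le q\le\sqrt{r/2k}.
\]
Let $P$ be the family constructed above, and let $N$ be any set of at most $n/2k$ barycentric points. We show that $N$ is not a kinetic weak $\frac1r$-net.

Write each point of $N$ as a convex combination in one fixed way. Call the point \emph{sparse} if its support has fewer than $k$ elements, and \emph{dense} otherwise. Let $B$ be the union of the supports of the sparse points. Then $|B|\le(k-1)|N|<n/2$.

Say that a dense point \emph{blocks} $j\in[n]$ if $\langle v_j,v_i\rangle$ is constant as $i$ ranges over its support. By Lemma~\ref{evasive}, at most $(k-1)|N|<n$ indices are blocked. Fix an index $j$ that is not blocked.

The numbers $\langle v_j,v_i\rangle$ are integers between $0$ and $k(q-1)^2$, so they take at most $kq^2$ values. Hence there is a value $c$ for which the set
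\[
A=\{i\in[n]\setminus B:\langle v_j,v_i\rangle=c\}
\]
has more than $n/(2kq^2)\ge n/r$ elements. Put $a=(-c,v_j)$. Then $\langle a,u_i\rangle=0$ for $i\in A$, so $\varphi_a$ vanishes on $\conv A(t)$ at all times.

Let $x\in N$ be dense. Since $x$ does not block $j$, its support contains an index $i$ with $\langle a,u_i\rangle\ne0$. By Lemma~\ref{support}\,i), $\varphi_a(x(t))$ has only finitely many roots. Choose $t\ge0$ that is a root for none of the dense points. At this time no dense point lies in $\conv A(t)$. By Lemma~\ref{support}\,ii), no sparse point lies there either, because $A$ is disjoint from $B$.

Thus every barycentric $\frac1r$-net for $P$ has more than $n/2k$ points. Finally, $n\ge\frac12q^{k/4}\ge\frac12(r/8k)^{k/8}$, and the theorem follows.
\end{proof}

\begin{remark}
The family $P$ is degenerate, but the bound does not depend on this. By Lemma~\ref{limit}, every family sufficiently close to $P$ in $\M^n$ also needs more than $n/2k$ barycentric points. In particular, the lower bound holds for generic families.
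\end{remark}

\end{document}
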